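\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathfrak X}
\newcommand{\II}{\mathbf I}
\newcommand{\JJ}{\mathbf J}
\newcommand{\PP}{\mathbf P}
\newcommand{\sroot}{\mathsf a}
\DeclareMathOperator{\PSL}{\mathsf{PSL}}
\DeclareMathOperator{\PGL}{\mathsf{PGL}}
\DeclareMathOperator{\Hff}{Hff}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{im}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Hessian of Hausdorff dimension]{Hessian of Hausdorff dimension
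from the first variation of entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bridgeman--Pozzetti--Sambarino--Wienhard:
at a real $(1,1,2)$-hyperconvex representation of a hyperbolic group with circle
boundary, the Hessian of the Hausdorff dimension of the limit set on imaginary
directions is the spectral gap pressure form. We deduce this from the first
variation of entropy along a line segment. The dimension formula on which the
theorem rests is reproved by a covering argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weil--Petersson metric on the Teichm\"uller space $\mathcal T(S)$ of a closed
surface can be read off from the size of limit sets. Teichm\"uller space is
totally real in quasi-Fuchsian space, whose complex structure we denote by $J$.
By Bowen \cite{Bowen}, the Hausdorff dimension $\Hff$ of the limit curve takes its
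minimum value $1$ exactly on $\mathcal T(S)$. It leaves this minimum at the
following rate.

\begin{thm}[Bridgeman--Taylor \cite{BT}, McMullen \cite{McM}]
There is a constant $c>0$, depending only on $S$, such that
$\Hess\Hff(Jv)=c\,\|v\|_{WP}^2$ for every $v$ tangent to $\mathcal T(S)$.
\end{thm}

In higher rank, quasi-Fuchsian groups are replaced by Anosov representations
\cite{Lab,GW}, and the Weil--Petersson metric by the pressure forms of
Bridgeman--Canary--Labourie--Sambarino \cite{BCLS,BCLS2}. We consider the class of
$(1,1,2)$-hyperconvex representations of Pozzetti--Sambarino--Wienhard \cite{PSW},
which contains the Hitchin representations in $\PSL_d(\R)$ and their small complex
deformations. We write $\Hff(\rho)$ for the Hausdorff dimension of the limit set
of $\rho$ in projective space, for a Riemannian metric, and $\PP$ for the pressure
form of the first simple root. Our purpose is to give a simpler proof of the main
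result of \cite{BPSW}, which is Theorem A there.

\begin{thmA}[Bridgeman--Pozzetti--Sambarino--Wienhard \cite{BPSW}]\label{tA}
Let $\G$ be a word hyperbolic group whose boundary is a circle. Suppose that
$\rho:\G\to\PSL_d(\R)$ is $(1,1,2)$-hyperconvex and is a regular point of the
character variety $\X(\G,\PGL_d(\C))$. If $v$ is the velocity at $\rho$ of a
differentiable curve in $\X(\G,\PSL_d(\R))$, then
\[\Hess\Hff(Jv)=\PP(v).\]
\end{thmA}

We prove it in the following form, in which regularity plays no role. A
real-analytic path $(\rho_t)$ of real representations extends to a holomorphic
family $(\rho_w)$, defined for small $w\in\C$.

\begin{thmA}\label{tB}
Let $\G$ be as above, and let $\rho_t:\G\to\PSL_d(\R)$ be a real-analytic path of
representations with $\rho_0$ $(1,1,2)$-hyperconvex. Then, as $s\to0$ in $\R$,
\[\Hff(\rho_{is})=1+\tfrac12\,\PP(\dot\rho_0)\,s^2+o(s^2).\]
\end{thmA}

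The proof in \cite{BPSW} expands the renormalized intersection to second order on
the complex character variety. It needs the pluriharmonicity of the intersection
and the vanishing of $\PP$ on imaginary vectors. The latter comes from the
description of the null vectors of $\PP$, and so from the variance formula for the
second derivative of pressure. The dimension enters through the main theorem of
\cite{PSW}, which is proved with a Patterson--Sullivan measure and a theory of
locally conformal points.

None of these results is used here. Our observation is that, along an imaginary
path, lengths do not move to first order in $s$. As functions of $s^2$ they follow
a straight line, up to a uniformly small error, and the direction of this line is a
second difference of three \emph{real} length functions. So it is enough to
differentiate the entropy once, along a segment, and the answer is the second
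difference that defines $\PP$. This takes less than a page
(Section~\ref{s.harm}). The facts about dimension get a direct proof from one
distortion lemma (Section~\ref{s.dim}).

What we quote is the general theory needed to define the objects in the statement:
boundary maps (Theorem~\ref{t.anosov}), reparametrizations
(Theorem~\ref{t.rep}), and the first derivative of pressure
(Proposition~\ref{p.first}). None of it involves hyperconvexity or Hausdorff
dimension. Analytic dependence of entropy and intersection on the representation
is what makes the two sides of Theorem~\ref{tA} quadratic forms, and we use it for
nothing else.

Several ideas are borrowed. Harmonicity of lengths, and the resulting change of
sign between real and imaginary directions, underlie \cite{BT,McM,Bri,BPSW}.
Ransford \cite{Ran} and Smirnov \cite{Smi} control dimension through estimates for
positive harmonic functions. Theorem~\ref{t.dim} and Proposition~\ref{p.one} are
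due to Pozzetti--Sambarino--Wienhard \cite{PSW}, as is the convergence of secants
in the proof of the latter (see also Zhang--Zimmer \cite{ZZ}). Our upper bound for
the dimension is the usual one \cite{PSW,GMT}. For the lower bound we apply the
implicit method of McLaughlin \cite{McL} and Falconer \cite{Fal} directly to the
Dirichlet series. The closest work here is that of Yao \cite{Yao}, who uses
Falconer's quasi-self-similarity to obtain the dimension formula for a wider class
of real Anosov groups. For later developments around Theorem~\ref{tA}, see
Sambarino \cite{Sam2} and Douba--Sambarino--Vargas Pallete \cite{DSV}.

\subsection*{Outline of the paper}
Section~\ref{s.anosov} recalls hyperconvex representations and computes the
dimension of their limit sets. Section~\ref{s.thermo} recalls the first variation
of entropy and the pressure form. Theorems~\ref{tB} and~\ref{tA} are proved in
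Section~\ref{s.harm}.

\section{Anosov representations}\label{s.anosov}

\subsection{Basic notions}
Let $\G$ be a non-elementary word hyperbolic group, with word length $|\cdot|$. Its
boundary $\partial\G$ is compact and has no isolated points. Let $(\cdot|\cdot)$ be
the Gromov product at the identity $e$, extended to
$\overline\G=\G\cup\partial\G$. A sequence $a_n$ tends to $x\in\partial\G$ exactly
when $(a_n|x)\to\infty$. There is a constant $\kappa$ with the following standard
properties \cite{GH}.
\begin{itemize}
\item[(H1)] $(a|c)\ge\min\{(a|b),(b|c)\}-\kappa$ for all $a,b,c\in\overline\G$.
\item[(H2)] If $\g$ lies on a geodesic ray from $e$ to $x$, then
$(\g^{-1}|\g^{-1}x)\le\kappa$.
\item[(H3)] For distinct $x,y\in\partial\G$ the triangle $(e,x,y)$ has a
\emph{center} $\g\in\G$. This means that any two of $\g^{-1}$, $\g^{-1}x$,
$\g^{-1}y$ have Gromov product at most $\kappa$, and any two of the numbers $|\g|$,
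$(\g|x)$, $(x|y)$ differ by at most $\kappa$.
\end{itemize}
By (H1), two sequences with bounded Gromov product cannot converge to the same
point of $\partial\G$.

Let $\K$ be $\R$ or $\C$. Write $\sigma_1(g)\ge\dots\ge\sigma_d(g)$ for the singular
values of a matrix $g$, and $U_k(g)$ for the span of the $k$ longest axes of the
image under $g$ of the unit ball.

\begin{defi}
A representation $\rho:\G\to\PGL_d(\K)$ is \emph{$\{\sroot_1,\sroot_2\}$-Anosov} if
there are $c,\mu>0$ such that
$(\sigma_k/\sigma_{k+1})(\rho(\g))\ge ce^{\mu|\g|}$ for $k=1,2$ and all $\g\in\G$.
\end{defi}

When $d=2$, only $k=1$ is required, and below $\xi^2=\K^2$ and $\xi^0=\{0\}$.

\begin{thm}[\cite{Lab,GW,GGKW,KLP,BPS}]\label{t.anosov}
An $\{\sroot_1,\sroot_2\}$-Anosov representation has equivariant maps $\xi^k$ from
$\partial\G$ to the Grassmannian of $k$-planes, for $k\in\{1,2,d-2,d-1\}$, such
that:
\begin{itemize}
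\item[(i)] $\xi^1$ is injective, and $\xi^k(x)\oplus\xi^{d-k}(y)=\K^d$ for
$x\ne y$;
\item[(ii)] if $\g_n\to x\in\partial\G$, then $U_k(\rho(\g_n))\to\xi^k(x)$.
\end{itemize}
These representations form an open set, and $\xi^k(x)$ is jointly continuous in
$\rho$ and $x$.
\end{thm}

For each $\g$ fix a lift $A_\g$ of $\rho(\g)$ with operator norm $1$, and put
\[r(\g)=\frac{\sigma_2}{\sigma_1}(\rho(\g))=\|\Lambda^2A_\g\|,\qquad
B_\g=\frac{\Lambda^2A_\g}{r(\g)}.\]
Suppose that $\g_n\to x$ and $\g_n^{-1}\to z$, with $x,z\in\partial\G$, and that
$A_{\g_n}\to A$ and $B_{\g_n}\to B$. The singular value gaps force $A$ and $B$ to
have rank one. By (ii) and the singular value decomposition,
\begin{equation}\label{e.limit}
\begin{gathered}
\im A=\xi^1(x),\qquad\ker A=\xi^{d-1}(z),\qquad\im B=\Lambda^2\xi^2(x),\\
B(u\wedge v)\ne0\ \text{ if $u,v$ span a plane transverse to }\xi^{d-2}(z).
\end{gathered}
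\end{equation}
The \emph{critical exponent} of $\rho$ is
$h(\rho)=\inf\{s>0:\sum_{\g\in\G}r(\g)^s<\infty\}$.

\subsection{Hyperconvex representations}

\begin{defi}[\cite{PSW}]
An $\{\sroot_1,\sroot_2\}$-Anosov representation is \emph{$(1,1,2)$-hyperconvex},
or simply \emph{hyperconvex}, if the plane $\xi^1(x)\oplus\xi^1(y)$ is transverse
to $\xi^{d-2}(z)$ whenever $x,y,z$ are pairwise distinct.
\end{defi}

This condition is open, since $\G$ acts cocompactly on distinct triples. By
Theorem~\ref{t.anosov}(ii), it does not matter whether a real representation is
viewed over $\R$ or over $\C$.

Set $\delta(x,y)=\|u\wedge v\|$, where $u\in\xi^1(x)$ and $v\in\xi^1(y)$ are unit
vectors. This is the sine of the angle between the two lines. Thus $\delta$ is a
metric inducing the topology of $\partial\G$, and $\Hff(\rho)$ is the Hausdorff
dimension of $(\partial\G,\delta)$.

\begin{lemma}\label{l.dist}
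Let $\rho$ be hyperconvex. For every $R$ there is $C$ such that, for all
$\g,\beta\in\G$ and $x,y\in\partial\G$:
\begin{itemize}
\item[(i)] if $(\g^{-1}|\beta)\le R$, then $r(\g\beta)\le C\,r(\g)\,r(\beta)$;
\item[(ii)] if $(\g^{-1}|x),(\g^{-1}|y)\le R$, then
$\delta(\g x,\g y)\le C\,r(\g)$;
\item[(iii)] if $(\g^{-1}|x),(\g^{-1}|y),(x|y)\le R$, then
$r(\g)\le C\,\delta(\g x,\g y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For unit vectors $u\in\xi^1(x)$ and $v\in\xi^1(y)$ we have
\[r(\g\beta)\le\frac{r(\g)\,r(\beta)}{\|A_\g A_\beta\|^2},\qquad
\delta(\g x,\g y)=r(\g)\,\frac{\|B_\g(u\wedge v)\|}{\|A_\g u\|\,\|A_\g v\|}.\]
All the norms are at most $1$. It is therefore enough to bound away from zero
$\|A_\g A_\beta\|$ in case (i), $\|A_\g u\|$ and $\|A_\g v\|$ in case (ii), and
$\|B_\g(u\wedge v)\|$ in case (iii).

Take a sequence of data satisfying the relevant hypothesis. Pass to a subsequence
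along which all points converge in $\overline\G$ and all vectors and matrices
converge. Write $\beta,x,y,u,v$ for the limits, and $A,B,A'$ for the limits of
$A_{\g_n},B_{\g_n},A_{\beta_n}$. We must show that $AA'$, $Au$, $Av$ or
$B(u\wedge v)$, as the case may be, is non-zero. In case (iii) we have $x\ne y$, so
$u\wedge v\ne0$.

If $\g_n$ is eventually constant, then $A$ and $B$ are invertible and we are done.
Otherwise $\g_n^{-1}\to z\in\partial\G$, and the limit points occurring in the
hypothesis differ from $z$. We now use \eqref{e.limit}. In case (i), the image of
$A'$ is $\K^d$ or $\xi^1(\beta)$, so it is not contained in
$\ker A=\xi^{d-1}(z)$. In case (ii), neither $u$ nor $v$ lies in $\xi^{d-1}(z)$. In
case (iii), $B(u\wedge v)\neq0$ by hyperconvexity.
\end{proof}

\subsection{Hausdorff dimension of the limit set}\label{s.dim}

\begin{thm}[Pozzetti--Sambarino--Wienhard \cite{PSW}]\label{t.dim}
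If $\rho$ is hyperconvex, then $\Hff(\rho)=h(\rho)$.
\end{thm}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{l.dist} for $R=3\kappa+1$. By (H2), the sets
$\{\g x:(\g^{-1}|x)\le\kappa\}$ with $|\g|=n$ cover $\partial\G$, and by
Lemma~\ref{l.dist}(ii) they have diameter at most $Cr(\g)$. If $s>h(\rho)$, then
$\sum_{|\g|=n}r(\g)^s\to0$. Hence $\Hff(\rho)\le h(\rho)$.

Conversely, let $s>\Hff(\rho)$. For any $\eps>0$ there is a finite cover of
$\partial\G$ by non-empty open sets $V_j$ with $\sum_j(\diam V_j)^s<\eps$. Choose
distinct $x_j,y_j\in V_j$ such that $(x_j|y_j)\le(x|y)+1$ for all $x,y\in V_j$, and
let $\g_j$ be a center of $(e,x_j,y_j)$. Lemma~\ref{l.dist}(iii), applied to
$\g_j$ and the points $\g_j^{-1}x_j$, $\g_j^{-1}y_j$, gives
$r(\g_j)\le C\diam V_j$. Since $r$ is positive, taking $\eps$ small ensures that
\[C^s\sum_jr(\g_j)^s\le\tfrac12\qquad\text{and}\qquad
|\g_j|\ge2R\ \text{ for all }j.\]

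All but finitely many $\g\in\G$ satisfy $(\g|\g_j)\ge|\g_j|-R$ for some $j$.
Otherwise a sequence of exceptions would converge to a point $x$ of some $V_j$,
and by (H1) and (H3) its late terms $\g$ would satisfy
\[(\g|\g_j)\ge\min\{(\g|x),(x|x_j),(x_j|\g_j)\}-2\kappa\ge|\g_j|-3\kappa-1,\]
a contradiction.

If $(\g|\g_j)\ge|\g_j|-R$, write $\g=\g_j\beta$. Then
\[(\g_j^{-1}|\beta)=\tfrac12\big(|\g_j|+|\beta|-|\g|\big)=|\g_j|-(\g|\g_j)\le R.\]
So $|\beta|\le|\g|$, and $r(\g)\le Cr(\g_j)r(\beta)$ by Lemma~\ref{l.dist}(i). Let
$K$ be the sum of $r(\g)^s$ over the finitely many exceptions. The partial sums
$S_n=\sum_{|\g|\le n}r(\g)^s$ then satisfy
\[S_n\le K+C^s\sum_jr(\g_j)^s\,S_n\le K+\tfrac12S_n.\]
Thus $S_n\le2K$ for all $n$, and $h(\rho)\le s$.
\end{proof}

\begin{prop}[\cite{PSW}]\label{p.one}
If $\rho$ is real and hyperconvex and $\partial\G$ is a circle, then
$\Hff(\rho)=1$.
\end{prop}

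\begin{proof}
The limit set is connected and is not a point, so $\Hff(\rho)\ge1$.

Fix $x\in\partial\G$. We claim that $\xi^1(x_n)\oplus\xi^1(y_n)\to\xi^2(x)$ whenever
$x_n\ne y_n$ both tend to $x$. Let $\g_n$ be a center of $(e,x_n,y_n)$. By (H3),
$\g_n\to x$, and any subsequence has a further one along which $\g_n^{-1}$,
$\g_n^{-1}x_n$, $\g_n^{-1}y_n$ tend to three distinct boundary points. Take unit
vectors $u_n\in\xi^1(\g_n^{-1}x_n)$ and $v_n\in\xi^1(\g_n^{-1}y_n)$. The bivector
$B_{\g_n}(u_n\wedge v_n)$ represents the plane $\xi^1(x_n)\oplus\xi^1(y_n)$. By
\eqref{e.limit} and hyperconvexity, it subconverges to a non-zero element of
$\Lambda^2\xi^2(x)$. This proves the claim.

Let $p$ be the orthogonal projection onto $\xi^2(x)$. By the claim, $x$ has a
neighborhood $V$ such that $\|pu\wedge pv\|\ge\frac12\|u\wedge v\|$ for all unit
vectors $u,v$ representing points of $\xi^1(V)$. As $\|pu\|,\|pv\|\le1$, the map
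$p$ sends $\xi^1(V)$ into the circle $\mathbb P(\xi^2(x))$ with a $2$-Lipschitz
inverse. So $V$ has dimension at most $1$, and finitely many such $V$ cover
$\partial\G$.
\end{proof}

\section{Thermodynamic formalism and the pressure form}\label{s.thermo}

\subsection{Reparametrizations of geodesic flows}
If $\G$ has an Anosov representation, then its geodesic flow $\mathsf U\G$ is a
transitive metric Anosov flow \cite{BCLS}. Each periodic orbit is the axis of an
element $\g$ of infinite order, and we write $\int_\g f$ for the period of a
function $f$ along it. For H\"older functions $f>0$ and $g$ on $\mathsf U\G$, let
$R_T(f)$ be the set of periodic orbits with $\int_\g f\le T$. The \emph{entropy} and
the \emph{intersection} are
\[h(f)=\lim_{T\to\infty}\frac{\log\#R_T(f)}T,\qquad
\II(f,g)=\lim_{T\to\infty}\frac1{\#R_T(f)}\sum_{\g\in R_T(f)}
\frac{\int_\g g}{\int_\g f}.\]
Both limits exist \cite[\S3]{BCLS}, and $\II(f,g)$ is linear in $g$.

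Let $\rho$ be $\{\sroot_1,\sroot_2\}$-Anosov and let $\g$ have infinite order. The
definition, applied to the powers of $\g$, shows that the eigenvalues of a lift of
$\rho(\g)$ satisfy $|\mu_1|>|\mu_2|>|\mu_k|$ for $k\ge3$, when ordered by modulus.
Put $\ell_\g(\rho)=\log|\mu_1/\mu_2|>0$.

\begin{thm}[{\cite[\S4]{BCLS}, \cite[Cor.~4.5]{PS}, \cite[\S2.4]{GMT}}]\label{t.rep}
For every $\{\sroot_1,\sroot_2\}$-Anosov representation $\rho:\G\to\PGL_d(\K)$ there
is a positive H\"older function $f_\rho$ on $\mathsf U\G$ with periods
$\int_\g f_\rho=\ell_\g(\rho)$, and $h(f_\rho)=h(\rho)$.
\end{thm}

For $\K=\C$, these references are applied to $\PGL_d(\C)$ as a real group.

\subsection{First variation of entropy}
The following classical formula is the only variational statement that we need.

\begin{prop}\label{p.first}
For H\"older functions $f>0$ and $g$,
\[h(f+\eps g)=h(f)\big(1-\eps\,\II(f,g)\big)+o(\eps)\qquad\text{as }\eps\to0.\]
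\end{prop}

\begin{proof}
Let $P$ be the topological pressure. The entropy $h(f)$ is the unique solution $h$
of $P(-hf)=0$ \cite[Lemma~2.4]{Sam1}. The pressure is analytic on H\"older functions
of a given exponent, and its derivative at $-h(f)f$ is integration against the
equilibrium state $m$ \cite[Ch.~4]{PP}. Moreover
$\II(f,g)=\int g\,dm\big/\int f\,dm$ \cite[\S3.4]{BCLS}. The implicit function
theorem, applied to $P(-h\cdot(f+\eps g))=0$, gives
$\dot h\int f\,dm+h\int g\,dm=0$ at $\eps=0$.
\end{proof}

\subsection{Spectral gap pressure form}
The \emph{renormalized intersection} of two $\{\sroot_1,\sroot_2\}$-Anosov
representations, and the \emph{pressure form} along a smooth path of them, are
defined by
\[\JJ(\rho,\eta)=\frac{h(\eta)}{h(\rho)}\,\II(f_\rho,f_\eta),\qquad
\PP(\dot\rho_0)=\frac{d^2}{dt^2}\Big|_{t=0}\JJ(\rho_0,\rho_t).\]

\section{Harmonicity of length functions and its consequences}\label{s.harm}

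\subsection{Harmonic length functions}
Let $(\rho_t)$ be as in Theorem~\ref{tB}. Lift the images of a finite generating set
to analytic paths of real matrices, and extend these holomorphically. The relations
of $\G$ persist by the identity theorem, so we obtain representations
$\rho_w:\G\to\PGL_d(\C)$ with $\rho_{\bar w}=\overline{\rho_w}$. Hyperconvexity is
open, so after rescaling the parameter we may assume that $\rho_w$ is defined and
hyperconvex for $|w|<1$.

\begin{lemma}\label{l.coeff}
For each $\g$ of infinite order there are real numbers $c_n=c_n(\g)$, with
$|c_n|\le2$, such that
\[\ell_\g(\rho_w)=\ell_\g(\rho_0)\Big(1+\sum_{n\ge1}c_n\operatorname{Re}(w^n)\Big)
\qquad\text{for }|w|<1.\]
\end{lemma}

\begin{proof}
The eigenvalues $\mu_1,\mu_2$ are simple, hence holomorphic in $w$. So
$\varphi(w)=\ell_\g(\rho_w)/\ell_\g(\rho_0)$ is a positive harmonic function with
$\varphi(0)=1$ and $\varphi(\bar w)=\varphi(w)$. This gives the expansion. The bound
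is Carath\'eodory's: for every $0<q<1$,
\[|c_n|\,q^n=\frac1\pi\Big|\int_0^{2\pi}\varphi(qe^{i\theta})\cos n\theta\,d\theta\Big|
\le\frac1\pi\int_0^{2\pi}\varphi(qe^{i\theta})\,d\theta=2.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{tB}}
Write $f_w=f_{\rho_w}$. By Theorems~\ref{t.dim} and~\ref{t.rep},
$\Hff(\rho_w)=h(f_w)$, and by Proposition~\ref{p.one} this number is $1$ for real
$w$. For $0<t\le\frac12$ consider the H\"older function
\[g_t=\frac{f_t-2f_0+f_{-t}}{2t^2}.\]
Since the three entropies involved equal $1$,
\begin{equation}\label{e.second}
\II(f_0,g_t)=\frac{\JJ(\rho_0,\rho_t)-2\JJ(\rho_0,\rho_0)+\JJ(\rho_0,\rho_{-t})}{2t^2}
\ \xrightarrow[t\to0]{}\ \tfrac12\,\PP(\dot\rho_0).
\end{equation}

Fix $t$ and let $|s|\le t$. By Lemma~\ref{l.coeff}, for every periodic orbit,
\begin{align*}
\int_\g f_{is}&=\ell_\g(\rho_0)\big(1-c_2s^2+c_4s^4-c_6s^6+\cdots\big),\\
\int_\g(f_0-s^2g_t)&=\ell_\g(\rho_0)\big(1-c_2s^2-c_4s^2t^2-c_6s^2t^4-\cdots\big).
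\end{align*}
As $|c_n|\le2$, the first bracket is at least $\frac13$ and the two brackets differ
by at most $\frac{16}3s^2t^2$. The ratio of the second period to the first is
therefore within $16s^2t^2$ of $1$, for all $\g$ at once. For small $s$ the function
$f_0-s^2g_t$ is positive, and the definition of entropy by counting periods gives
\[\Big|\frac{h(f_{is})}{h(f_0-s^2g_t)}-1\Big|\le16s^2t^2.\]
By Proposition~\ref{p.first}, $h(f_0-s^2g_t)=1+s^2\,\II(f_0,g_t)+o(s^2)$ as $s\to0$.
Hence
\[\limsup_{s\to0}\Big|\frac{\Hff(\rho_{is})-1}{s^2}-\II(f_0,g_t)\Big|\le16t^2.\]
Letting $t\to0$ and using \eqref{e.second} proves the theorem.\qed

\subsection{Proof of Theorem \ref{tA}}
As in \cite[\S4.1]{BPSW}, a regular point is a smooth point of the variety of
representations. This variety is defined over $\R$, so its real points form a
real-analytic manifold near $\rho$. Thus $v$ is the velocity of a real-analytic path
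$(\rho_t)$ of real representations with $\rho_0=\rho$. By the Cauchy--Riemann
equations, $s\mapsto\rho_{is}$ has velocity $Jv$.

Near $\rho$ we have $\Hff=h$, and $h$ is analytic \cite[Cor.~4.9]{PS}. Since limit
sets are connected, $\Hff\ge1=\Hff(\rho)$ near $\rho$, so $\rho$ is a critical point.
The Hessian can therefore be computed along any smooth curve, and
Theorem~\ref{tB} gives
\[\Hess\Hff(Jv)=\frac{d^2}{ds^2}\Big|_{s=0}\Hff(\rho_{is})=\PP(v).\]
This completes the proof.\qed

\end{document}
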